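\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\OO{{\mathcal O}}
\def\CA{{\mathcal A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\hh{{\mathfrak H}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\Spec{\operatorname{Spec}}
\def\Lie{\operatorname{Lie}}
\def\Fil{\operatorname{Fil}}
\def\Tr{\operatorname{Tr}}
\def\nrd{\operatorname{nrd}}
\def\trd{\operatorname{trd}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[{\'E}tale self-isogenies over $\FF_p(t)$]{Ordinary abelian fourfolds over $\FF_p(t)$ with an {\'e}tale self-isogeny of $p$-power degree and no isotrivial factors}
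\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct an ordinary, absolutely simple, non-isotrivial abelian fourfold over $\FF_p(t)$ with an {\'e}tale self-isogeny of degree $p^4$. No smaller dimension is possible, and for a set of primes of positive density no such fourfold has an {\'e}tale self-isogeny of degree $p$, $p^2$ or $p^3$. If the function field is allowed to vary, absolutely simple examples exist exactly in the composite dimensions. It follows that these are exactly the dimensions in which Scanlon's question on purely inseparable points has a negative answer for absolutely simple ordinary abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

Call an abelian variety in characteristic $p$ \emph{isotrivial} if it is geometrically isogenous to one defined over $\overline{\FF}_p$. In connection with the Mordell--Lang conjecture, Scanlon asked whether an abelian variety $A$ with no isotrivial factors over a function field $K$ has a finitely generated group of points over the perfect closure $K^{p^{-\infty}}$. Helm~\cite{He} showed that it need not. For each $p$ he found a global function field $K$ and an ordinary abelian fourfold over $K$, without isotrivial factors, that has a nontrivial {\'e}tale self-isogeny of $p$-power degree. His $K$ is the function field of a Shimura curve of sufficiently small level subgroup, and the degree of the isogeny depends on the order of an ideal class.

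Several results restrict such examples. R{\"o}ssler~\cite[Theorem 1.2]{Ro} proved that an absolutely simple one has potentially good reduction everywhere and dimension at least three. D'Addezio~\cite[Theorem 1.1.3]{DA} proved that its endomorphism algebra has Albert type IV, and Ambrosi~\cite{Am} characterized the finite generation of $A(K^{p^{-\infty}})$ by means of idempotents in $\End(A)\otimes\QQ_p$.

In this paper we determine the fields over which examples exist, and the dimensions in which they exist. Our main result is:

\begin{thm}\label{thm:main}
For every prime $p$ there is an ordinary, absolutely simple, non-isotrivial abelian fourfold $A$ over $\FF_p(t)$ with an {\'e}tale self-isogeny of degree $p^4$, defined over $\FF_p(t)$. If $p=2$, or $p\equiv\pm1 \pmod 8$, or $p\equiv 1\pmod 3$, the degree can be taken to be $p^2$.
\end{thm}

By base change the same holds over every field of characteristic $p$ that is not algebraic over $\FF_p$, that is, over every field of characteristic $p$ that carries a non-isotrivial abelian variety at all. The dimension is optimal:

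\begin{thm}\label{thm:dim}
Let $p$ be a prime.
\begin{enumerate}
\item Suppose that a $g$-dimensional abelian variety $A$ in characteristic $p$ has no isotrivial factors and has an {\'e}tale self-isogeny of degree $p^a>1$. Then $g\ge4$ and $a\ge2$. If $A$ is absolutely simple, then $g$ is composite and $\gcd(g,a)>1$.
\item For every composite $g$ there is such an $A$ over a global function field of characteristic $p$ that is ordinary and absolutely simple. If $g$ is even, one can take $a=2$.
\end{enumerate}
\end{thm}

In view of part (2) one might hope for degree $p^2$ in Theorem~\ref{thm:main} for all $p$. This is false, even after extending the constant field, and the exponent $4$ is optimal too:

\begin{thm}\label{thm:sharp}
There is a set of primes $p$ of positive density for which no abelian fourfold over $\overline{\FF}_p(t)$ without isotrivial factors has an {\'e}tale self-isogeny of degree $p$, $p^2$ or $p^3$.
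\end{thm}

We do not determine for which composite $g>4$ the field in Theorem~\ref{thm:dim}(2) can be taken to be $\FF_p(t)$. For Scanlon's question we obtain:

\begin{cor}
Fix $p$ and $g$. There is an ordinary, absolutely simple, non-isotrivial abelian variety $A$ of dimension $g$ over a global function field $K$ of characteristic $p$, with $A(K^{p^{-\infty}})$ not finitely generated, if and only if $g$ is composite.
\end{cor}
\begin{proof}
Given such an $A$, enlarge $K$ so that $A$ is semistable. By \cite[Theorem 1.1(b)]{Ro} the group $A(K^{\rm sep})[p^\infty]$ is infinite. By \cite[Theorem 1.2(c)--(e)]{Ro}, some abelian variety isogenous to $A$ then has a nontrivial {\'e}tale self-isogeny of $p$-power degree. So $g$ is composite.

For the converse we argue as in~\cite{He}. Take $A$ and its isogeny $\phi$ from Theorem~\ref{thm:dim}(2), and enlarge $K$ so that $A^\vee(K)$ has a non-torsion point. The purely inseparable isogeny $\phi^\vee$ is bijective on $A^\vee(K^{p^{-\infty}})$. If this group were finitely generated, $\phi^\vee$ would be an algebraic unit in the field $\QQ(\phi^\vee)$, and so would have degree one.
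\end{proof}

The mechanism behind our isogenies is Helm's: a CM field $F$ acts on $A$, and $A[\pi^\infty]$ is {\'e}tale for a prime $\pi$ of $F$. Reductions of families of cyclic covers of the line, which R{\"o}ssler proposed for a related purpose in~\cite[\S2.1]{Ro}, give natural candidates over $\FF_p(t)$ for $p$ in suitable congruence classes. To reach every $p$ we use five fixed Shimura curves of genus zero over real quadratic fields. Three of them cover all $p\ge5$, since such a prime splits in one of $\QQ(\sqrt2)$, $\QQ(\sqrt3)$, $\QQ(\sqrt6)$. Following Shimura and Deligne (see~\cite{Ca}), we regard these curves as unitary moduli spaces. This requires an auxiliary CM field $F$, and we choose $F$, depending on $p$, so that the moduli space has an ordinary point over $\FF_p$. Deforming that point gives a fourfold with field of moduli $\FF_p(t)$, and we then show that the obstruction to descending it vanishes.

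Throughout, $k=\overline{\FF}_p$ and $W=W(k)$, and $\End^0(A)$ is the geometric endomorphism algebra of $A$.

\section{{\'E}tale primes}\label{sec:etale}

In this section $A$ is a geometrically isotypic abelian variety of dimension $g>0$ over a field $K$ of characteristic $p$. Our statements are geometric, so we may assume that $K$ is finitely generated and that all endomorphisms are defined over $K$. The algebra $D=\End^0(A)$ is simple. Let $Z$ be its center, and write $[D:Z]=m^2$. By \cite[\S19]{Mu} there is an integer $n$ such that
\begin{equation}\label{eq:deg}
2g=mn[Z:\QQ],\qquad \deg\phi=|N_{Z/\QQ}(\nrd\phi)|^n\quad(\phi\in\End(A)).
\end{equation}
Up to isogeny, $A[p^\infty]$ is a product of groups $A[w^\infty]$ indexed by the primes $w$ of $Z$ above $p$.

\begin{lemma}\label{lem:slopes}
\begin{enumerate}
\item If $A[w^\infty]$ has a nonzero {\'e}tale direct factor up to isogeny over $K$, then $A[w^\infty]$ is {\'e}tale.
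\item If every $A[w^\infty]$ is isoclinic, then $n=1$.
\item If $n=1$, then $A$ is isotrivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As in \cite{DA,Am}, we use de Jong's theorem that $D\otimes\QQ_p=\End_K(A[p^\infty])\otimes\QQ$ \cite[Theorem 2.6]{dJ}. It shows that the {\'e}tale factor is cut out by a nonzero idempotent $e$ of the simple algebra $D\otimes_ZZ_w$. We can write $1=\sum x_iey_i$ in this algebra. Thus, up to isogeny, $A[w^\infty]$ is a direct factor of an {\'e}tale group.

(2) Spread $A$ out over a normal variety over $\FF_p$ on which the groups $A[w^\infty]$ remain isoclinic. Let $f$ be the Frobenius endomorphism of a closed fiber, so that $Z[f]$ is a product of number fields. If $\chi,\chi':Z[f]\to\overline Z$ are $Z$-algebra maps, then $\chi(f)/\chi'(f)$ has absolute value one at every place. At infinity this is Weil's theorem, at finite places away from $p$ the element $f$ is a unit, and above $p$ it is our hypothesis. These ratios are therefore roots of unity of bounded degree. Hence $f^r\in Z$ for some $r\ge1$ independent of the fiber.

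Let $\ell\ne p$. By Chebotarev's theorem, the $r$-th power of any element of the Galois image in $\GL(V_\ell A)$ lies in $Z\otimes\QQ_\ell$. These powers contain an open subgroup of the image. By the theorem of Zarhin and Mori \cite[Ch.~XII]{MB}, the commutant of this subgroup is $D\otimes\QQ_\ell$. Since $V_\ell A$ is free of rank $mn$ over $Z\otimes\QQ_\ell$, we get $m\ge mn$.

(3) Here $D$ contains a field of degree $2g$, and the claim is Grothendieck's theorem on abelian varieties of CM type~\cite{Oo}.
\end{proof}

\begin{prop}\label{prop:necessary}
Suppose that $A$ is not isotrivial and has an {\'e}tale self-isogeny $\phi$ of degree $p^a>1$. Then $Z$ is a CM field whose maximal real subfield has at least two primes above $p$. Writing $[Z:\QQ]=2d$, we have
$$g=mnd,\qquad n\ge2,\qquad d\ge2,\qquad n\mid a.$$
\end{prop}
\begin{proof}
Let $G\ne0$ be the largest direct factor of $A[p^\infty]$ on which $\phi$ is topologically nilpotent. On $\Lie G$ the map $\phi$ is both nilpotent and invertible, so $G$ is {\'e}tale. By Lemma~\ref{lem:slopes}(1), some $A[w^\infty]$ is {\'e}tale. A polarization makes $A[\overline w^\infty]$ isogenous to its dual, which is multiplicative. So $\overline w\ne w$, and $Z$ is a CM field. Both groups are isoclinic, so parts (2) and (3) of the lemma show that $Z$ has a third prime above $p$, and that $n\ge2$. The rest follows from~\eqref{eq:deg}.
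\end{proof}

\section{Unitary moduli spaces}\label{sec:moduli}

Let $F$ be a CM field of degree $2d\ge4$, with maximal real subfield $L$. A \emph{triple} is an abelian scheme with an action of $\OO_F$ and a polarization $\lambda$ whose Rosati involution $\dagger$ induces complex conjugation on $F$. We allow $p$ to ramify in $F$ and to divide $\deg\lambda$.

Fix the dimension $g$, the degree of $\lambda$, and an integer $N\ge3$ prime to $p$. Triples with a basis of the $N$-torsion are represented by a quasi-projective $\ZZ_p$-scheme $Y$ with smooth generic fiber. The group $\Delta=\GL_{2g}(\ZZ/N)$ acts on $Y$, and $Y/\Delta$ is the coarse moduli space of triples. Given a complex triple with first homology $\Lambda$, let $\Gamma$ be the group of $\OO_F$-linear automorphisms of $\Lambda$ that preserve the Riemann form. The component of $(Y/\Delta)(\CC)$ through this triple is the quotient by $\Gamma$ of the symmetric domain of the unitary group of $\Lambda\otimes\RR$. The corresponding component of the moduli stack has fundamental group $\Gamma$.

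We next recall Serre--Tate theory~\cite[Theorem 2.1]{Ka}. Let $A_0$ be an ordinary triple over $k$, and let $T$ and $T'$ be the {\'e}tale $p$-adic Tate modules of $A_0$ and $A_0^\vee$. Formal lifts of the abelian variety $A_0$ to a complete noetherian local ring $(R,\mathfrak m)$ with residue field $k$ correspond to homomorphisms $q:T\otimes T'\to1+\mathfrak m$. An endomorphism $f$ lifts if and only if $q(fx\otimes y)=q(x\otimes f^\vee y)$ for all $x,y$, and $\lambda$ lifts if and only if $q(x\otimes\lambda y)$ is symmetric in $x,y$.

Let $P$ be the quotient of $T\otimes T'$ by these relations for $\lambda$ and for all $f\in\OO_F$. The universal deformation ring of the triple is then the completed group ring $W[[P]]$. Let $P'$ be $P$ modulo torsion, and put $U=T\otimes\QQ$. Using $\lambda$, we identify $\Hom(P',\QQ_p)$ with the space $S$ of symmetric bilinear forms $s$ on $U$ such that $s(ax,y)=s(x,\overline ay)$ for all $a\in F$.

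\begin{lemma}\label{lem:simple}
Suppose that $g>d$, that there is exactly one prime $\pi$ of $F$ above $p$ with $A_0[\pi^\infty]$ {\'e}tale, and that $F_\pi=\QQ_p$. Then $P'\ne0$. Let $A$ be the generic fiber of a deformation of the triple over $k[[u]]$ whose parameter $q:P'\to1+uk[[u]]$ is injective. Then $A$ is ordinary, $A[\pi^\infty]$ is {\'e}tale, and $\End^0(A)=F$. In particular $A$ is absolutely simple and not isotrivial.
\end{lemma}
\begin{proof}
Since $F_\pi=\QQ_p$ and $d\ge2$, there is a prime $\pp$ of $L$ above $p$ that does not lie below $\pi$. Put $F_\pp=F\otimes_LL_\pp$ and $U_\pp=U\otimes_{L\otimes\QQ_p}L_\pp$. The $F_\pp$-module $U_\pp$ is faithful. Indeed, otherwise $A_0[\pi_1^\infty]$ would be multiplicative for some $\pi_1\mid\pp$, and then $A_0[\overline\pi_1^\infty]$ would be {\'e}tale. The trace of any hermitian form on $U_\pp$ lies in $S$, so $P'\ne0$.

The first two assertions about $A$ are inherited from $A_0$. Regard $D=\End^0(A)$ as a subalgebra of $\End^0(A_0)$. An endomorphism of the geometric generic fiber extends over a finite extension $k[[u']]$ of $k[[u]]$, over which $q$ is still injective. Therefore
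$$s(fx,y)=s(x,f^\dagger y)\qquad(f\in D\otimes\QQ_p,\ s\in S).$$
Let $C$ be the centralizer of $F$ in $D$, and let $f\in C\otimes_LL_\pp$. We obtain $h(fx,y)=h(x,f^\dagger y)$ for all hermitian forms $h$ on $U_\pp$. By $F_\pp$-linearity this holds for all sesquilinear forms, in particular for $h(x,y)=l(x)\overline{l'(y)}$ with $l,l'$ linear. Choosing $l'$ and $y$ with $l'(y)=1$, we see that $f$ acts on $U_\pp$ as a scalar $a\in F_\pp$. Then $f^\dagger$ acts as $\overline a$. So $f-a$ kills the {\'e}tale part of $A_0[\pp^\infty]$ and, by duality, the multiplicative part. Hence $f=a$, and $C=F$.

The center $Z$ of $D$ is thus a subfield of $F$, so $A$ is geometrically isotypic. Let $w$ be the prime of $Z$ below $\pi$. By Lemma~\ref{lem:slopes}(1), $A[w^\infty]$ is {\'e}tale, so $\pi$ is the only prime of $F$ above $w$. Thus $[F:Z]=[F_\pi:Z_w]=1$, and $D=C=F$. Finally, an isotrivial abelian variety is of CM type by Tate's theorem, whereas $[F:\QQ]<2g$.
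\end{proof}

\section{Shimura curves of genus zero}\label{sec:curves}

Given $p$, choose a real quadratic field $L$, an integer $\epsilon$, and an element $b\in\OO_L$ as follows:
$$
\begin{array}{c|c|c|c}
p&L&\epsilon&b\\ \hline
2&\QQ(\sqrt{17})&0&1\\
3&\QQ(\sqrt{10})&1&2+\sqrt{10}\\
\pm1\bmod 8&\QQ(\sqrt2)&0&1\\
13\bmod 24&\QQ(\sqrt3)&0&1\\
19\bmod 24&\QQ(\sqrt6)&0&1\\
11\bmod 24&\QQ(\sqrt3)&1&2\\
5\bmod 24&\QQ(\sqrt6)&1&2
\end{array}
$$
Note that $\epsilon=0$ exactly for the primes in the last sentence of Theorem~\ref{thm:main}. In each case $p$ splits in $L$, say as $\pp_0\pp_1$. For odd $p$, let $\qq$ be the prime of $L$ above $2$, which has norm $2$. For $p=2$, let $\qq$ be the prime of norm $13$ generated by $\delta=9+2\sqrt{17}$.

\begin{lemma}\label{lem:fields}
With a suitable numbering of $\pp_0$ and $\pp_1$, the ideal $\pp_0\qq^\epsilon$ has a totally positive generator $c$ with the following properties. Define $F=L(\alpha)$ and $F'=L(\gamma)$ by
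$$\alpha^2-b\alpha+c=0,\qquad \gamma^2-\gamma+p/c=0.$$
Then $F$ and $F'$ are quartic CM fields, and $\qq$ splits in neither. The prime $\pp_0$ splits in $F$ as $\pi\overline\pi$, where $\alpha$ is a unit at $\pi$ but not at $\overline\pi$. The ideal $\pi^{1+\epsilon}$ is principal.
\end{lemma}
\begin{proof}
For $p=2$ take $c=(5+\sqrt{17})/2$. The discriminants of the two equations are $-\delta$ and $\delta-18$. Both are totally negative. The first generates $\qq$, and the second is congruent modulo $\qq$ to $8$, a nonsquare in $\FF_{13}$.

For $p=3$ take $c=4+\sqrt{10}$. The discriminants are $-2$ and $-7+2\sqrt{10}$, which are totally negative.

For $p\ge5$ the field $L$ has class number one, so $\pp_0\qq^\epsilon$ has a generator of norm $\pm2^\epsilon p$. We may take the sign to be positive. Indeed, $\QQ(\sqrt2)$ has a unit of norm $-1$, and in the other cases both $2^\epsilon p$ and any norm prime to $3$ are $1$ modulo $3$. So there is a totally positive generator $c$. The field $L$ contains one of the totally positive units $3+2\sqrt2$, $2+\sqrt3$, $5+2\sqrt6$, each less than $10$. Multiplying by a power of it, we arrange that the ratio of the conjugates of $c$ lies strictly between $1/10$ and $10$. Both conjugates then exceed $(2^\epsilon p/10)^{1/2}\ge2^{(\epsilon-1)/2}$. It follows that $b^2-4c$ and $1-4p/c$ are totally negative.

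Now let $p$ be any odd prime. If $\epsilon=0$, both equations reduce to $X^2+X+1$ modulo $\qq$, so $\qq$ is inert in both fields. If $\epsilon=1$, then $b\in\qq$, and the Newton polygons show that $\alpha$ and $\gamma$ have $\qq$-adic valuations $1/2$ and $-1/2$. So $\qq$ ramifies in both fields.

For every $p$ we have $b\notin\pp_0$, so $\pp_0$ splits as claimed by Hensel's lemma. If $\epsilon=0$, then $(\overline\alpha)=\pi$. If $\epsilon=1$, then $(\overline\alpha^2)=\pi^2\qq$. Here $\qq$ is principal when $p\ge5$, and $\qq\OO_F=(\sqrt{-2})$ when $p=3$.
\end{proof}

Fix an embedding in $\CC$ of an algebraic closure of $W[1/p]$. Let $\tau_i$ be the real place $L\to L_{\pp_i}=\QQ_p\to\CC$. Let $B$ be the quaternion algebra over $L$ ramified exactly at $\tau_0$ and $\qq$. By the lemma, we can embed $F$ and $F'$ in $B$. Choose maximal orders $\OO\supset\OO_{F'}$ and $\OO'\supset\OO_F$, and let $\Lambda$ be the lattice $\OO\OO'$. It has left order $\OO$, and we let $\OO_F$ act on it on the right. Its completion at $\qq$ is the valuation ring of the division algebra $B_\qq$. Consequently, for $\beta\in B^\times$ and $z\in F^\times$, we have
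\begin{equation}\label{eq:lattice}
\beta\Lambda z\subset\Lambda
\end{equation}
whenever $\beta$ and $z$ lie in $\OO$ and $\OO_F$ locally away from $\qq$ and $\nrd(\beta)z\overline z$ is a unit at $\qq$.

For $\xi\in F^\times$ with $\overline\xi=-\xi$, put
$$\langle x,y\rangle=\Tr_{L/\QQ}\trd(x\xi\overline y)\qquad(x,y\in B).$$
This form is alternating and nondegenerate. It satisfies $\langle\beta xz,y\rangle=\langle x,\overline\beta y\overline z\rangle$ for $\beta\in B$ and $z\in F$.

\begin{lemma}\label{lem:point}
For a suitable $\xi$ there is an ordinary four-dimensional triple $A_0$ over $\FF_p$ whose canonical lift has first homology $\Lambda$ and Riemann form $\langle\cdot,\cdot\rangle$. Over $k$ it satisfies the hypotheses of Lemma~\ref{lem:simple} for the prime $\pi$. Moreover $U_{\pp_1}$ is free of rank one over $F_{\pp_1}$, and $P'\cong\ZZ_p$.
\end{lemma}
\begin{proof}
We use Deligne's theorem~\cite{De}. It says that the homology of the canonical lift, with its Frobenius, identifies ordinary abelian varieties over $\FF_p$ with lattices carrying a semisimple endomorphism $\Phi$ such that the eigenvalues of $\Phi$ have absolute value $\sqrt p$, half of them are $p$-adic units, and $p\Phi^{-1}$ preserves the lattice. The Lie algebra of the lift corresponds to the non-unit eigenvalues, and $U$ to the unit eigenvalues. By \cite[\S4]{Ho}, a Riemann form with $\langle\Phi x,\Phi y\rangle=p\langle x,y\rangle$ comes from a polarization over $\FF_p$.

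Take $\Phi(x)=\gamma x\alpha$, so that $p\Phi^{-1}(x)=\overline\gamma x\overline\alpha$. Both maps commute with $\OO_F$, both preserve $\Lambda$ by~\eqref{eq:lattice}, and $\langle\Phi x,\Phi y\rangle=p\langle x,y\rangle$. Since $B$ is free of rank one over $F'\otimes_LF$, the map $\Phi$ is semisimple. Its eigenvalues are the numbers $\sigma(\gamma)\sigma(\alpha)$ for the eight homomorphisms $\sigma:F'\otimes_LF\to\overline\QQ_p$, and they have complex absolute value $\sqrt p$. If $\sigma$ lies over $\pp_0$, then $\sigma(\gamma)$ is a unit, and exactly one of the two values of $\sigma(\alpha)$ is a unit. If $\sigma$ lies over $\pp_1$, the same holds with $\alpha$ and $\gamma$ exchanged. We obtain an ordinary $A_0$ with an action of $\OO_F$, and $\pi$ is its only {\'e}tale prime.

The module $U_{\pp_1}$ is one of the two eigenspaces of $\gamma$ on $B_{\pp_1}$, so it is free of rank one over $F_{\pp_1}$. A form in $S$ can pair $U_\pi$ only with $U_{\overline\pi}=0$. So $S$ is the space of hermitian forms on $U_{\pp_1}$, which has dimension one.

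The description of the eigenvalues also gives the complex structure $J$ on $B\otimes\RR=B_{\tau_0}\times B_{\tau_1}$. On $B_{\tau_0}$ it is right multiplication by a square root of $-1$ in $F_{\tau_0}$. There $\langle Jx,x\rangle$ is a nonzero multiple of the definite form $\nrd(x)$. On $B_{\tau_1}=M_2(\RR)$ it is left multiplication by a square root $j$ of $-1$ in $F'_{\tau_1}$. Both $j$ and $\xi$ are conjugate to multiples of $j_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $\trd(j_0xj_0\overline x)=-\Tr(xx^t)$. So $\langle Jx,x\rangle$ is definite on this factor too. Multiplying $\xi$ by a suitable element of $L$ corrects both signs and makes the form integral on $\Lambda$.
\end{proof}

The unitary group of $\Lambda\otimes\RR$ is $U(2)\times U(1,1)$, and its symmetric domain is the upper half plane $\hh$. Let $\Gamma$ be the group attached to $\Lambda$ in Section~\ref{sec:moduli}, and let $\mu$ be the group of roots of unity in $F$. If $\mu\ne\{\pm1\}$, then $F=L(\mu)$ is Galois over $\QQ$. Recall also that a quadratic extension $L(\sqrt{-\nu})$ is Galois over $\QQ$ exactly when $N_{L/\QQ}(\nu)$ is a square in $L$.

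\begin{lemma}\label{lem:genus}
The curve $\Gamma\backslash\hh$ is compact of genus zero.
\end{lemma}
\begin{proof}
The group $\Gamma$ contains the group $\OO^1$ of elements of $\OO$ of reduced norm one, acting on the left. So $\Gamma\backslash\hh$ is dominated by the compact Shimura curve $X^1=\OO^1\backslash\hh$. For $L$ of discriminant $8$, $12$, $24$, $40$, the signature of $X^1$ is respectively
$$(0;3,3,4),\quad(0;3,3,6),\quad(0;2,3,3,3),\quad(0;2,3,3,3,3);$$
see \cite[Table 4.2]{Vo}, with $D=2$ and $N=1$. This settles odd $p$.

Let $p=2$. Since $\zeta_L(-1)=1/3$, Shimizu's area formula \cite[\S1]{Vo} gives
$$2g(X^1)-2\le\zeta_L(-1)(13-1)=4.$$
The field $L$ has narrow class number one, and $\qq$ ramifies in $F$. Eichler's theorems \cite[Ch.~III, \S5]{Vi} therefore show that $\OO^\times$ contains an element whose reduced norm is negative at $\tau_1$. They also show that an $\OO_L$-order $R\subset F$ of conductor prime to $\qq$ has exactly $h(R)$ optimal embeddings in $\OO$ up to conjugation by $\OO^\times$, where $h(R)$ is the class number of $R$.

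Put $z=2\alpha-1$, so that $z^2=-\delta$. We have $\OO_F=\OO_L[\alpha]$, so the orders containing $z$ are those of conductor $1,\pp_0,\pp_1,2$. The prime $\pp_0$ splits in $F$, and $\pp_1$ is inert. Moreover $\OO_F^\times=\OO_L^\times$. Indeed, $F$ is not Galois over $\QQ$, so a unit $\eta$ satisfies $\overline\eta=\pm\eta$, and the minus sign would make $F=L(\eta)$ unramified at $\qq$. The four class numbers are therefore $h,h,3h,3h$, where $h=h(\OO_F)$. So there are at least eight $\OO^\times$-conjugacy classes of elements $\beta\in\OO$ with $\beta^2=-\delta$.

Each class has a representative that is $\GL_2^+(\RR)$-conjugate to a positive multiple of $j_0$. Such an element is determined by its fixed point in $\hh$, so these fixed points give at least eight distinct points of $X^1$. Each $\beta$ generates the two-sided prime of $\OO$ above $\qq$ and has reduced norm $\delta$. Hence all the $\beta$ lie in one coset of $\OO^1$, and induce the same nontrivial involution $\omega$ of $X^1$. The Riemann--Hurwitz formula gives
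$$4\ge2\bigl(2g(X^1/\omega)-2\bigr)+8,$$
so $X^1/\omega$ has genus zero. Finally, $x\mapsto\beta xz^{-1}$ belongs to $\Gamma$ by~\eqref{eq:lattice}, so $X^1/\omega$ dominates $\Gamma\backslash\hh$.
\end{proof}

\begin{lemma}\label{lem:det}
If $p$ is odd and $\pp_1$ is inert in $F$, then $\mu=\{\pm1\}$ and every element of $\Gamma$ has determinant one over $F$.
\end{lemma}
\begin{proof}
As $\pp_0$ splits, $F$ is not Galois over $\QQ$. So $\mu=\{\pm1\}$ and $p\ne3$. The determinant of $f\in\Gamma$ is a unit all of whose conjugates have absolute value one, so it is $\pm1$. Suppose it is $-1$.

Write $f=\beta_0\otimes1+\beta\otimes\xi$ in $B\otimes_LF=\End_F(B)$. The adjoint of $f$ is $\overline\beta_0\otimes1-\overline\beta\otimes\xi$, and equals $f^{-1}$. The adjugate of $f$ is $\overline\beta_0\otimes1+\overline\beta\otimes\xi$, and equals $-f^{-1}$. So $\beta_0=0$ and $\nrd(\beta)\xi^2=-1$. Thus $F=L(\sqrt{-\nu})$, with $\nu=\nrd(\beta)$ totally positive.

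Since $\beta\Lambda\xi=\Lambda$, the element $\beta$ normalizes $\OO$, and so $\nu$ has even valuation at every prime other than $\qq$. As $L$ has class number one, we can multiply $\nu$ by a square so that $N_{L/\QQ}(\nu)$ is $1$ or $2$. In $\ZZ[\sqrt3]$ and $\ZZ[\sqrt6]$ the value $2$ is impossible modulo $3$, and in $\QQ(\sqrt2)$ it is a square. So $F$ is Galois over $\QQ$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Keep the notation of Section~\ref{sec:curves}. The universal deformation ring of the triple $A_0$ over $\ZZ_p$ becomes $W[[P]]$ after completed base change to $W$. The quotient $W[[P']]$ is canonical, so it is stable under $\Gal(k/\FF_p)$. It descends to a formally smooth $\ZZ_p$-algebra of relative dimension one with residue field $\FF_p$, which we write as $\ZZ_p[[u]]$. The polarized formal family algebraizes to a triple $\CA$ over $\ZZ_p[[u]]$. One of its fibers over $\ZZ_p$ is the canonical lift.

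Let $E$ be the fraction field of $\ZZ_p[[u]]$, and let $v$ be the valuation of $E$ at the prime $(p)$. It has uniformizer $p$ and residue field $\FF_p((u))$. Extend $v$ to $\overline E$. Lemma~\ref{lem:simple} applies to the reduction of $\CA_{\overline E}$ at $v$. This reduction is thus ordinary and non-isotrivial, its endomorphism algebra is $F$, and its $\pi$-divisible group is {\'e}tale. In particular, the triple $\CA_{\overline E}$ and its reduction both have automorphism group $\mu$.

The family $\CA$ maps $\Spec\ZZ_p[[u]][1/p]$ to a connected component $X$ of $(Y/\Delta)_{\QQ_p}$. The canonical lift gives a rational point of $X$. So $X$ is geometrically connected, and $X(\CC)=\Gamma\backslash\hh$. By Lemma~\ref{lem:genus}, $X\cong\mathbb P^1_{\QQ_p}$. The abelian variety $\CA_{\overline E}$ is not defined over $\overline\QQ_p$, because its reduction is not isotrivial. Hence $\Spec E$ maps to the generic point of $X$, and the function field $K_0$ of $X$ is a subfield of $E$.

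The triple $\CA_{\overline E}$ comes from a triple $\widetilde A$ over $\overline K_0\subset\overline E$, which has good reduction at $v$. Let $\kappa\subset\FF_p((u))$ be the residue field of $K_0$, and let $A$ be the reduction of $\widetilde A$. It is a triple over $\overline\kappa$.

\begin{lemma}
The field $\kappa$ is isomorphic to $\FF_p(t)$.
\end{lemma}
\begin{proof}
As $A$ is not isotrivial, $\kappa$ is transcendental over $\FF_p$. The ruled residue theorem of Nagata and Ohm~\cite{Oh} says that a transcendental residue extension of a simple transcendental extension of valued fields is a rational function field in one variable over a finite extension. Applied to $K_0/\QQ_p$, it gives $\kappa\cong\FF_{p^r}(t)$ for some $r$. Since $\kappa\subset\FF_p((u))$, we have $r=1$.
\end{proof}

Let $\widetilde\Pi$ be the group of automorphisms of the triple $\widetilde A$ that are semilinear over some element of $\Gal(\overline K_0/K_0)$. Since $K_0$ is the field of moduli, $\widetilde\Pi$ is a central extension of $\Gal(\overline K_0/K_0)$ by $\mu$. It is a profinite group, in which any model of $\widetilde A$ over a finite extension of $K_0$ defines an open subgroup. The preimage $\widetilde\Pi_v$ of the decomposition group of $v$ acts semilinearly on $A$. Let $\Pi$ be the quotient of $\widetilde\Pi_v$ that acts faithfully. We get a central extension of profinite groups
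\begin{equation}\label{eq:ext}
1\to\mu\to\Pi\to\Aut(\overline\kappa/\kappa)\to1.
\end{equation}

A continuous splitting of \eqref{eq:ext} is a Galois descent datum for $A$ relative to $\kappa^{p^{-\infty}}$, and is effective because $A$ is projective. Given a splitting, the triple $A$ therefore has a model over some $\kappa^{1/p^r}$, and this field is again isomorphic to $\FF_p(t)$. By Lemma~\ref{lem:fields}, the ideal $\pi^{1+\epsilon}$ has a generator $\phi$. The kernel of $\phi$ lies in $A[\pi^\infty]$, so $\phi$ is {\'e}tale. Its degree is $N_{F/\QQ}(\phi)^2=p^{2+2\epsilon}$, and if $\epsilon=0$ then $\phi^2$ has degree $p^4$. So the following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
The extension \eqref{eq:ext} splits.
\end{lemma}
\begin{proof}
Its class lies in $H^2(\kappa,\mu)$, and $\mu\subset F_\pi=\QQ_p$. If $p=2$, then $\mu=\{\pm1\}$, and $H^2(\kappa,\ZZ/2)=0$ by Artin--Schreier theory.

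Let $p$ be odd, so that the order of $\mu$ divides $p-1$. It suffices to find a continuous character $\chi:\Pi\to\FF_p^\times$ that is injective on $\mu$. Indeed, $\chi$ then identifies $\mu$ with a group of roots of unity in $\kappa$, and it splits the pushout of \eqref{eq:ext} to $\FF_p^\times$. So the class dies in $\operatorname{Br}(\kappa)$. But $H^2(\kappa,\mu)\to\operatorname{Br}(\kappa)$ is injective, by Hilbert's Theorem 90.

Choose a prime $\pi_1$ of $F$ above $\pp_1$. By Lemma~\ref{lem:point}, the {\'e}tale $\pi_1$-adic Tate module of $A$ has rank one. So $\Pi$ acts on it through a character $\psi:\Pi\to\OO_{F,\pi_1}^\times$, whose restriction to $\mu$ is the inclusion. If $\pi_1$ has residue field $\FF_p$, we take $\chi=\psi\bmod\pi_1$.

There remains the case where $\pp_1$ is inert. Let $\theta$ be the character of $\widetilde\Pi$ given by its determinant on the two-dimensional $F_{\pi_1}$-vector space $V_{\pi_1}\widetilde A$. The kernel of $\widetilde\Pi\to\Gal(\overline\QQ_p/\QQ_p)$ acts on this space through the geometric fundamental group of the moduli stack, hence through the closure of $\Gamma$. By Lemma~\ref{lem:det}, $\theta$ factors through $\Gal(\overline\QQ_p/\QQ_p)$.

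As a representation of $\widetilde\Pi_v$, the space $V_{\pi_1}\widetilde A$ has an {\'e}tale quotient with character $\psi$. By the Weil pairing, its multiplicative part has character $\chi_{\rm cyc}\overline\psi^{-1}$, where $\chi_{\rm cyc}$ is the cyclotomic character. Thus, on $\widetilde\Pi_v$, the character
$$\psi/\overline\psi=\theta/\chi_{\rm cyc}$$
factors through $\Gal(\overline\QQ_p/\QQ_p)$.

The preimage in $\widetilde\Pi_v$ of the inertia group of $v$ maps into $\mu=\{\pm1\}\subset\Pi$, so $\psi/\overline\psi$ is trivial on it. This preimage surjects onto the inertia group of $\QQ_p$, because $p$ is a uniformizer of $K_0$. Hence $\psi/\overline\psi$ factors through the surjection $\deg:\Pi\to\Gal(k/\FF_p)=\widehat\ZZ$. Choose $\sigma\in\Pi$ of degree one. The character $\psi\cdot\psi(\sigma)^{-\deg}$ equals its conjugate, so it takes values in $\ZZ_p^\times$. It agrees with $\psi$ on $\mu$, and its reduction modulo $p$ is the required $\chi$.
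\end{proof}

\section{Proof of Theorem~\ref{thm:dim}}

For (1), note that the isogeny preserves each geometric isotypic component of $A$ and is {\'e}tale on it. Its degree is the product of the degrees of these restrictions. Now apply Proposition~\ref{prop:necessary} to a component on which the degree exceeds one.

For (2), suppose first that we have a $g$-dimensional ordinary triple $A_0$ over $k$ satisfying the hypotheses of Lemma~\ref{lem:simple}. Let $y$ be a corresponding point of $Y_k$. The completed local ring of $(Y_k)_{\rm red}$ at $y$ is $k[[P]]_{\rm red}=k[[P']]$. So $(Y_k)_{\rm red}$ is smooth at $y$, with tangent space $\Hom(P'/pP',k)$.

As $k$ is infinite, some tangent vector is an injective homomorphism. Choose a smooth curve through $y$ with this tangent vector, and let $q:P'\to1+uk[[u]]$ be the parameter of its formal germ. The kernel of $q$ lies in $pP'$. It is also saturated, because $1+uk[[u]]$ is torsion-free. So $q$ is injective. By Lemma~\ref{lem:simple}, the triple at the generic point of the curve is ordinary, absolutely simple and non-isotrivial. It descends to a global function field. A generator of a principal power $\pi^h$ is an {\'e}tale self-isogeny of degree $p^{hg/d}$.

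It remains to find $A_0$. Let $M$ be a CM field, and let $\Sigma$ be a set of primes such that $\Sigma\sqcup\overline\Sigma$ is the set of all primes of $M$ above $p$. Consider the CM type formed by the embeddings $M\to\overline\QQ_p$ that induce primes of $\overline\Sigma$. Reducing a polarized abelian variety of this type with multiplication by $\OO_M$, we get an ordinary triple $A_\Sigma$ over $k$ for the field $M$. Its {\'e}tale primes are exactly those in $\Sigma$.

Given $g=nd$ with $n,d\ge2$, choose a CM field $F$ of degree $2d$ in which $p$ splits completely. Choose $\Sigma$ and $\Sigma'$ for $F$ with $\Sigma\cap\Sigma'=\{\pi\}$. Then $A_0=A_\Sigma^{n-1}\times A_{\Sigma'}$ is as required.

To obtain degree $p^2$ when $g=2d$, we need $\pi$ to be principal.

\begin{lemma}
For every $p$ and every $d\ge2$, there is a CM field $F$ of degree $2d$ with a principal prime $\pi\ne\overline\pi$ such that $F_\pi=\QQ_p$.
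\end{lemma}
\begin{proof}
Let
$$R(X)=pX^{2d}+(2p-1)(X^{2d-1}+\dots+X)+p.$$
Then $R(1)>0$, $R(-1)=1$, and
$$(X-1)R(X)=X^{2d}(pX+p-1)-\bigl((p-1)X+p\bigr).$$
For $x\in\CC$ we have $|px+p-1|^2-|(p-1)x+p|^2=(2p-1)(|x|^2-1)$. It follows that all roots of $R$ lie on the unit circle.

Suppose that a root $\zeta$ is a root of unity. It satisfies
$$p(\zeta^{2d+1}-1)=-(p-1)\zeta(\zeta^{2d-1}-1),$$
and both sides are nonzero because $\zeta\ne\pm1$. So $p$ divides the nonzero algebraic integer $\zeta^{2d-1}-1$, whose conjugates have absolute value at most $2$. This forces $p=2$ and $\zeta^{2d-1}=-1$. The equation then reads $\zeta^2+\zeta+1=0$, which contradicts $\zeta^{2d-1}=-1$.

A nontrivial factorization of $R$ in $\ZZ[X]$ would have a monic factor, whose roots would be roots of unity by Kronecker's theorem. So $R$ is irreducible, and a root $x$ generates a CM field $F$ of degree $2d$. Since $R(-1)=1$, the element $\phi=1/(1+x)$ is an algebraic integer of norm $p$. We have $\phi+\overline\phi=1$, so $\pi=(\phi)$ differs from $\overline\pi$. Finally, $x=\overline\phi/\phi$ has negative valuation at $\pi$, and the Newton polygon shows that $R$ has only one root of negative $p$-adic valuation. Hence $F_\pi=\QQ_p$.
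\end{proof}

Take this $F$. Choose an imaginary quadratic field not contained in $F$ in which $p$ splits as $\mathfrak e\overline{\mathfrak e}$, and let $M$ be its compositum with $F$. Let $\Sigma$ consist of the primes of $M$ above $\pi$, together with the primes above $\mathfrak e$ that divide neither $\pi$ nor $\overline\pi$. Regard $A_0=A_\Sigma$ as a triple for $F$. It has dimension $2d$. Every prime of $F$ above $p$ other than $\pi$ lies below a prime of $\overline\Sigma$, so $\pi$ is the only {\'e}tale prime. The construction above, with $h=1$, gives degree $p^2$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

Let $p$ be odd. Let $A$ be a fourfold over $K=k(t)$, without isotrivial factors, with an {\'e}tale self-isogeny $\phi$ of degree $p$, $p^2$ or $p^3$. Apply Proposition~\ref{prop:necessary} to an isotypic component on which $\phi$ is not an automorphism. This component must be all of $A$, with $m=1$ and $n=d=2$. So $F=\End^0(A)$ is a quartic CM field, $N_{F/\QQ}(\phi)=p$, and $p$ splits in the real quadratic subfield $L$. The value of the norm forces $F=\QQ(\phi)$, so all endomorphisms are defined over $K$. After an isogeny we may assume that $\OO_F$ acts on $A$.

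The ideal $\pi=(\phi)$ is prime, and $A[\pi^\infty]$ is {\'e}tale. Write $p=\pp_0\pp_1$ in $L$, with $\pi\mid\pp_0$. We will show that $L$ belongs to a finite list of fields that does not depend on $p$.

Put $G=A[\pp_1^\infty]$. By Lemma~\ref{lem:slopes}, there is a prime $\pi_1\mid\pp_1$ of $F$ such that $A[\pi_1^\infty]$ is not isoclinic. This group then has two isoclinic parts, each of height $[F_{\pi_1}:\QQ_p]$. If the height is one, their slopes are $0$ and $1$. If it is two, the slopes are distinct, lie in $\{0,\frac12,1\}$, and sum to $1$ by self-duality, so again they are $0$ and $1$. Thus $G$ is ordinary, and its {\'e}tale and multiplicative parts have rank one over $\OO_{F,\pp_1}$.

We next normalize a polarization $\lambda$ of $A$. The group $G\cap\ker\lambda$ is self-dual, and its connected part is maximal isotropic. Dividing $A$ by that part, we may assume that $\lambda$ is an isomorphism on $G$. If $\pp_1$ ramifies in $F$, we make a further change: we divide $A$ by the connected part of $G[\pi_1]$, and replace $\lambda$ by the descent of $p\lambda$. The new group $G\cap\ker\lambda$ is $\OO_F$-stable and self-dual of order $p^2$, so it equals $G[\pi_1]$.

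Let $Y$ now denote the moduli scheme of Section~\ref{sec:moduli} over $W$. In the ramified case we replace it by the closed subscheme on which $\lambda$ kills the $\pi_1$-torsion.

Over $K'=K(A[N])$ the variety $A$ is semistable. As in \cite[Theorem 1.2(a)]{Ro}, it has good reduction everywhere. Indeed, the determinant of $\phi$ on the Lie algebra of the semiabelian model is a regular function on a complete curve, hence a nonzero constant. But $\phi$ would act on the character group of a nonzero toric part with determinant divisible by $p$. So $A$ maps the complete curve with function field $K'$ onto a proper irreducible curve $C\subset Y_k$.

\begin{lemma}
The scheme $Y$ is smooth of relative dimension one over $W$ along $C$.
\end{lemma}
\begin{proof}
By the Serre--Tate theorem, it suffices to study deformations of the $p$-divisible group, with its structures, at a closed point of $C$. The $\pp_0$-part is the product of an {\'e}tale group and its dual, separated by idempotents of $\OO_F\otimes\ZZ_p$. So it deforms uniquely. By Grothendieck--Messing theory, lifting $G$ along a square-zero thickening amounts to lifting the rank two Hodge filtration $\Fil$ in its rank four Dieudonn{\'e} crystal $H$, compatibly with the structures.

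If $\pp_1$ is unramified in $F$, then $H$ is the sum of two eigenspaces of rank two, which $\lambda$ puts in perfect duality. The filtration is the sum of a line in the first and its annihilator in the second. Lifts of a line are unobstructed and have a one-dimensional tangent space.

If $\pp_1$ ramifies, choose a uniformizer $\varpi$ of $F_{\pi_1}$ with $\overline\varpi=-\varpi$. On $G$ we have $\lambda=\lambda'\varpi$ with $\lambda'$ an isomorphism, and the deformations in $Y$ are those to which $\varpi$ and $\lambda'$ lift. The map $\lambda'$ gives a perfect symmetric form $(\cdot,\cdot)$ on $H$, for which $\varpi$ is skew-adjoint. We must lift $\Fil$ to a $\varpi$-stable Lagrangian.

On $C$, both $\Fil$ and $\varpi H=\ker\varpi$ are Lagrangian subbundles. The parity of the dimension of their intersection is constant, since it records whether they lie in the same ruling of the quadric. At the generic point, which is ordinary, this dimension is one. Hence it is one everywhere. So at each point, and on each deformation of it, $\Fil$ has a basis of the form $x,\varpi x$.

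Since $p$ is odd and the form is perfect, $x$ lifts along any square-zero thickening to an isotropic vector $x'$. Then $(x',\varpi x')=0$ and $(\varpi x',\varpi x')=-\varpi^2(x',x')=0$. So $x'$ and $\varpi x'$ span a $\varpi$-stable Lagrangian, and there is no obstruction. The tangent space embeds in that of the Lagrangian Grassmannian, which has dimension one. It is nonzero because the point lies on $C$.
\end{proof}

Thus $C$ is a connected component of $Y_k$. Being proper, it is the special fiber of an open and closed subscheme $\mathcal C\subset Y$ that is proper over $W$ \cite[5.5.1]{EGA}. By the lemma, $\mathcal C$ is smooth. Let $\Delta'\subset\Delta$ be its stabilizer. Since $A$ is defined over $K$, the embedding $k(C)\subset K'$ carries $k(C)^{\Delta'}$ into $K=k(t)$. By L{\"u}roth's theorem, $C/\Delta'$ has genus zero. Smooth proper base change now gives, for $\ell\ne p$,
$$H^1(\mathcal C_\CC,\QQ_\ell)^{\Delta'}=H^1(C,\QQ_\ell)^{\Delta'}=0.$$

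So $\mathcal C_\CC/\Delta'$ is a curve of genus zero. It is a component of the complex moduli space, and hence the quotient of $\hh$ by the unitary group of a hermitian $\OO_F$-lattice of rank two that is definite at one real place of $L$. The corresponding special unitary group is the norm one group of a quaternion algebra over $L$. We have therefore found a congruence arithmetic Fuchsian group of genus zero with invariant trace field $L$. Long, Maclachlan and Reid~\cite{LMR} proved that there are only finitely many conjugacy classes of congruence arithmetic Fuchsian groups of genus zero. So $L$ lies in a finite list independent of $p$.

Now suppose that $p\equiv5\pmod 8$, and that $p$ is a quadratic nonresidue modulo every odd prime that ramifies in some field of this list. By Dirichlet's theorem such primes have positive density. Let $d_L$ be the discriminant of $L$. Since $p=N_{L/\QQ}(\phi\overline\phi)$, we have $4p=x^2-d_Ly^2$ for some integers $x,y$. So $p$ is a square modulo every odd prime dividing $d_L$. There can be no such prime, and hence $L=\QQ(\sqrt2)$. But $p$ is inert in $\QQ(\sqrt2)$. This contradiction proves Theorem~\ref{thm:sharp}. \qed

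\begin{thebibliography}{LMR06}

\bibitem[Am23]{Am}
E. Ambrosi, {\em Perfect points of abelian varieties}, Compos. Math. 159 (2023), 2261--2278.

\bibitem[Ca86]{Ca}
H. Carayol, {\em Sur la mauvaise r{\'e}duction des courbes de Shimura}, Compos. Math. 59 (1986), 151--230.

\bibitem[DA23]{DA}
M. D'Addezio, {\em Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. 198 (2023), 619--656.

\bibitem[dJ98]{dJ}
A. J. de Jong, {\em Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998), 301--333.

\bibitem[De69]{De}
P. Deligne, {\em Vari{\'e}t{\'e}s ab{\'e}liennes ordinaires sur un corps fini}, Invent. Math. 8 (1969), 238--243.

\bibitem[Gr61]{EGA}
A. Grothendieck, {\em {\'E}l{\'e}ments de g{\'e}om{\'e}trie alg{\'e}brique III, premi{\`e}re partie}, Publ. Math. IH{\'E}S 11 (1961).

\bibitem[He22]{He}
D. Helm, {\em An ordinary abelian variety with an {\'e}tale self-isogeny of $p$-power degree and no isotrivial factors}, Math. Res. Lett. 29 (2022), 445--454.

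\bibitem[Ho95]{Ho}
E. Howe, {\em Principally polarized ordinary abelian varieties over finite fields}, Trans. Amer. Math. Soc. 347 (1995), 2361--2401.

\bibitem[Ka81]{Ka}
N. Katz, {\em Serre--Tate local moduli}, in Surfaces alg{\'e}briques, Lecture Notes in Math. 868, Springer (1981), 138--202.

\bibitem[LMR06]{LMR}
D. Long, C. Maclachlan, and A. Reid, {\em Arithmetic Fuchsian groups of genus zero}, Pure Appl. Math. Q. 2 (2006), 569--599.

\bibitem[MB85]{MB}
L. Moret-Bailly, {\em Pinceaux de vari{\'e}t{\'e}s ab{\'e}liennes}, Ast{\'e}risque 129 (1985).

\bibitem[Mu70]{Mu}
D. Mumford, {\em Abelian varieties}, Oxford University Press (1970).

\bibitem[Oh83]{Oh}
J. Ohm, {\em The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. 89 (1983), 16--18.

\bibitem[Oo73]{Oo}
F. Oort, {\em The isogeny class of a CM-type abelian variety is defined over a finite extension of the prime field}, J. Pure Appl. Algebra 3 (1973), 399--408.

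\bibitem[R{\"o}20]{Ro}
D. R{\"o}ssler, {\em On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic, II}, Algebra Number Theory 14 (2020), 1123--1173.

\bibitem[Vi80]{Vi}
M.-F. Vign{\'e}ras, {\em Arithm{\'e}tique des alg{\`e}bres de quaternions}, Lecture Notes in Math. 800, Springer (1980).

\bibitem[Vo09]{Vo}
J. Voight, {\em Shimura curves of genus at most two}, Math. Comp. 78 (2009), 1155--1172.

\end{thebibliography}
\end{document}
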